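\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{pa}[thm]{}
\newenvironment{assumption}{\begin{quote}\itshape}{\end{quote}}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sE}{\mathscr{E}}
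\newcommand{\sI}{\mathscr{I}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Lie}{Lie}

\title{Wave Front Sets and Unipotent Supports via Green Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C33, 20G40}
\keywords{Finite reductive groups, Green functions, wave front sets, character sheaves}

\begin{document}

\begin{abstract}
Let $\bG$ be a connected reductive group in good characteristic $p$ with Frobenius endomorphism $F$. Taylor, extending work of Lusztig, proved that irreducible characters of $\bG^F$ have unique wave front sets and that character sheaves of $\bG$ have unique unipotent supports. His proof passes through Lusztig's formula for generalised Gelfand--Graev representations. We give a shorter proof, the same for all good primes, in which these representations are only ever computed against ordinary Green functions. The rest is a positivity argument for characters and an Euler characteristic argument for sheaves. We also obtain a short derivation of Lusztig's formula for acceptable primes.
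\end{abstract}

\maketitle

\section{Introduction}

\begin{pa}\label{pa:defs}
Let $\bG$ be a connected reductive group over $\overline{\mathbb{F}}_p$, with $p$ good for $\bG$. Let $F$ be the Frobenius endomorphism of an $\mathbb{F}_q$-structure and put $G=\bG^F$. We write $\cO_u$ for the $\bG$-class of a unipotent element $u$, and $\cO'\preceq\cO$ to mean that $\cO'=\cO$ or $\dim\cO'<\dim\cO$.

Kawanaka \cite{Kaw85,Kaw86} attached to each unipotent $u\in G$ a generalised Gelfand--Graev representation (GGGR) $\Gamma_u$. A \emph{wave front set} of $\rho\in\Irr(G)$ is a class of maximal dimension among the $\cO_u$ with $\langle\Gamma_u,\rho\rangle\neq0$. A \emph{unipotent support} of a character sheaf lying in a family $\mathfrak{F}$ is a unipotent class $\cO$ such that:
\begin{enumerate}[label=(US\arabic*)]
\item if some $A\in\mathfrak{F}$ has a non-zero stalk at an element with unipotent part $u$, then $\cO_u\preceq\cO$;
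\item this happens for some $A\in\mathfrak{F}$ and some $u\in\cO$.
\end{enumerate}
As in \cite[10.7]{Lus92} and \cite[0.1]{Lus15}, both conditions refer to the whole family. At most one class can satisfy them.
\end{pa}

\begin{thm*}[Lusztig, Taylor]
In good characteristic, each $\rho\in\Irr(G)$ has exactly one wave front set, and each character sheaf of $\bG$ has exactly one unipotent support.
\end{thm*}

\noindent We also identify the two classes by truncated induction. Theorems \ref{thm:WF} and \ref{thm:US} below are thus Theorems 14.10 and 13.8 of \cite{Tay16}.

\begin{pa}
The first assertion was conjectured by Kawanaka \cite{Kaw85}. Lusztig \cite{Lus92} proved both for large $p$ and $q$, starting from a formula which decomposes $\Gamma_u$ along all blocks of the generalised Springer correspondence. In good characteristic, Geck \cite{Gec96} treated unipotent supports of characters and Aubert \cite{Aub03} treated certain character sheaves. The general case is due to Taylor \cite{Tay16}. He constructs special Springer isomorphisms case by case, extends Lusztig's formula to acceptable primes using \cite{Let05}, and then reruns \cite[\S\S8--11]{Lus92} using \cite{Lus90,Sho96}. He finishes with a chain of reductions and, for $\mathrm{SL}_n$, a comparison with large characteristic.
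\end{pa}

\begin{pa}
Our proof does not use Lusztig's formula, nor the theorems of \cite{Lus92,Gec96,Tay16}. It rests on three observations.
\begin{enumerate}[label=(\alph*)]
\item Up to Alvis--Curtis duality, pairing a Green function with a GGGR evaluates it with the Frobenius inverted (\S\ref{sec:green}). Any Springer isomorphism will do for this (\S\ref{sec:GGGR}).
\item The regular character is uniform, so some positive combination of the members of any family is uniform. Hence Green functions control the wave front sets of all irreducible characters. The same positivity forces the trivial local system to appear on a top class, and $b$-invariants then identify that class (\S\ref{sec:WF}).
\item A multiple of one principal series character is the trace function of a sheaf whose support is that of a whole family of character sheaves. Its ranks can be expressed as Euler characteristics. These cannot distinguish equivariant local systems of equal rank on a unipotent class, so Green functions again suffice (\S\ref{sec:US}).
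\end{enumerate}
The general results we take from Springer theory and from the classifications of characters and character sheaves are stated in \ref{pa:springer}, \ref{pa:blocks}, \ref{pa:families} and \ref{pa:CS}. In \S\ref{sec:closing}, which is not needed for the Theorem, we derive Lusztig's formula itself.
\end{pa}

\begin{pa}
Several ideas are borrowed. The plan of detecting supports through GGGRs, using that multiplicities are non-negative and passing to centralisers of semisimple elements, is Lusztig's \cite{Lus92}. So is the combination of the Fourier transform with a contracting slice, and Corollary \ref{cor:green} is the Springer block of his formula. The averages over component groups appear in \cite{Lus92,Gec96}. Lemma \ref{lem:descent} is close to the computation of Kawanaka characters in \cite[\S6]{BDT20}. The insensitivity of Euler characteristics to tame monodromy goes back to Deligne \cite{Ill81}. What we believe to be new is that (b) and (c), in particular Lemma \ref{lem:euler}, make the Springer block enough.
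\end{pa}

\section{Generalised Gelfand--Graev Representations}\label{sec:GGGR}

\begin{assumption}
Throughout, $p$ is good for $\bG$. We fix an $F$-stable maximal torus $\bT$ in an $F$-stable Borel subgroup, with Weyl group $W$ and $N$ positive roots. We identify $\Ql$ with $\mathbb{C}$ and fix a non-trivial character $\psi$ of $\mathbb{F}_q$. Over $\mathbb{F}_{q^n}$ we compose $\psi$ with the trace.
\end{assumption}

\begin{pa}
A \emph{Weil complex} is a constructible complex $M$ with an isomorphism $F^*M\cong M$. We write $\chi_{M,n}(x)$ for the trace of $F^n$ on the stalk $M_x$, and $\chi_M=\chi_{M,1}$. Traces and ranks on graded spaces are alternating sums. An \emph{exponential sum} is a sequence $n\mapsto\sum_ic_i\alpha_i^n$ ($n\geqslant1$) with distinct non-zero $\alpha_i$. The sequence determines its non-zero terms, so it has a well-defined value at every $n\in\mathbb{Z}$. For $\chi_{M,n}(x)$ the value at $0$ is the rank of $M_x$. We denote the value at $-1$ by $\chi_M^\star(x)$.
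\end{pa}

\begin{pa}\label{pa:lin}
Let $\bG^\flat$ be obtained from $\bG_{\mathrm{ad}}$ by replacing each factor $\mathrm{PGL}_n$ by $\mathrm{GL}_n$. Then $F$ lifts to $\bG^\flat$, and $\bG$ acts on $\g=\Lie(\bG^\flat)$ through $\bG_{\mathrm{ad}}$. There is a non-degenerate invariant symmetric form $\kappa$ on $\g$ defined over $\mathbb{F}_q$: use the trace form on $\mathfrak{gl}_n$ and \cite[I.5.3]{SS70} on the other factors.

Take any Springer isomorphism over $\mathbb{F}_q$ for the simply connected group \cite[III.3.12]{SS70} and transport it to $\bG$ and $\g$. We get a bijection $\phi$ from the unipotent variety $\cU\subseteq\bG$ to the nilpotent cone $\cN\subseteq\g$, compatible with $\bG$ and $F$. It is built from universal homeomorphisms, and we use it to identify classes, functions and sheaves on the two sides. It maps the unipotent radical of each Borel subgroup isomorphically onto the corresponding nilradical, since these are the attracting sets of a regular cocharacter.

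Let $f\in\cN^F$. Choose an $F$-stable cocharacter $\lambda$ of $\bG^\flat$ whose inverse is associated to $f$, and let $\g=\bigoplus\g(i)$ be its grading. By \cite[Theorem 2.3]{Pre03} (see also \cite[\S5]{Jan04}),
\begin{equation}\label{eq:good}
f\in\g(-2),\qquad[f,\g(i)]=\g(i-2)\quad\text{for all }i\leqslant0.
\end{equation}
Moreover the centraliser of $f$ is the semidirect product of its unipotent radical and its $\lambda$-fixed points. So, after replacing $F$ by a power, $\lambda$ can be chosen to commute with a given semisimple element fixing $f$. Let $\bV\leqslant\bG$ be the product of the root subgroups of $\lambda$-weight at least $2$, and put $V=\bV^F$.
\end{pa}

\begin{lem}
We have $\phi(\bV)=\g({\geqslant}2)$, and $x\mapsto\kappa(f,\phi(x))$ is a homomorphism $\bV\to\mathbb{G}_a$.
\end{lem}

\begin{proof}
Choose a Borel subgroup for which $\lambda$ is dominant. Inside its unipotent radical, $\bV$ is the zero set of all functions of weight at most $1$ vanishing at the origin. The same description gives $\g({\geqslant}2)$ inside the nilradical, and $\phi$ preserves weights. Next, the function in question has weight $2$, while the root coordinates on $\bV$ have weight at least $2$. So it is a linear combination of the coordinates of weight $2$, and these are homomorphisms.
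\end{proof}

\begin{pa}
We thus have a linear character $\psi_f(x)=\psi(\kappa(f,\phi(x)))$ of $V$. Put
\[
\gamma_f=\Ind_V^G\psi_f,\qquad\Gamma_f=q^{-\dim\g(1)/2}\gamma_f.
\]
By \cite[3.1.12]{Kaw86}, the GGGRs attached to a class are obtained in this way from the rational linear forms on the weight $2$ quotient of $\bV$ whose orbit under the centraliser of $\lambda$ is dense. Through $\kappa$ these forms are the points of the dense orbit in $\g(-2)$. Hence the GGGRs attached to $\cO$ are the $\Gamma_f$ with $f\in\cO^F$. (In \cite{Tay16} the label $u$ corresponds to $f=\phi(u)^\dagger$. Such a relabelling within $\cO^F$ does not affect wave front sets.)

Let $D$ be Alvis--Curtis duality, normalised so that $D1_G$ is the Steinberg character \cite[Chapters 8, 12]{DM91}. It is an involutive isometry which commutes with restriction to $\cU^F$, and $DR_{\bT_w}^{\bG}(\theta)=\sgn(w)R_{\bT_w}^{\bG}(\theta)$. For $\rho\in\Irr(G)$ let $\rho^*=\pm D\rho$ be the dual irreducible character. For a class function $h$ we define
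\[
\omega_f(h)=q^{-N}\sum_{x\in V}(Dh)(x)\overline{\psi_f(x)}=q^{\dim\bV-N}\langle Dh,\gamma_f\rangle.
\]
This depends only on $h|_{\cU^F}$. Note that $\omega_f(\rho)\neq0$ if and only if $\rho^*$ occurs in $\Gamma_f$.
\end{pa}

\begin{pa}\label{pa:cent}
Suppose $s\in G$ is semisimple, fixes $f$, and has a lift to $\bG^\flat$ commuting with $\lambda$. Let $\bH=C_\bG^\circ(s)$. Then $p$ is good for $\bH$, and $\bH$ contains every unipotent element commuting with $s$. The connected centraliser of the lift has Lie algebra $\g^s$ and the same adjoint group as $\bH$. Taking $s$-fixed points, the data $\kappa,\phi,f,\lambda$ restrict to data for $\bH$ and $\g^s$ which have the properties of $\kappa$ and $\phi$ listed in \ref{pa:lin} and satisfy \eqref{eq:good}. The group $\bV$ is replaced by $\bV\cap\bH$. We write $\omega_f^{\bH}$ for the resulting functional. Everything in \ref{pa:springer}--\ref{cor:green} applies to $\bH$ with these data.
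\end{pa}

\section{Green Functions and the Fourier Transform}\label{sec:green}

\begin{pa}\label{pa:springer}
Let $\sG$ be the direct image of $\Ql$ under the Grothendieck--Springer map to $\g$. Its stalk at $f\in\cN$ is the cohomology $H^*(\cB_f)$ of the Springer fibre. The group $W$ acts on $\sG$, trivially in degree $0$. Let $\sG_w$ be $\sG$ with the Weil structure given by $wF$. For a function $h$ on $\cN^F$ put
\[
\widehat{h}(y)=\sum_{x\in\cN^F}h(x)\psi(-\kappa(x,y))\qquad(y\in\g^F).
\]
We use the following standard facts.
\begin{enumerate}[label=(S\arabic*)]
\item The Green function $Q_w$ of $\bT_w$ is $\chi_{\sG_w}|_{\cN^F}$, for every $q$ \cite{Lus90}, \cite[II, Theorem 5.5]{Sho95}.
\item We have $\widehat{Q}_w=\sgn(w)q^N\chi_{\sG_w}$ \cite{Bry86,Let05}. The Verdier dual $\DD\sG_w$ is $\sG_w[2\dim\g](\dim\g)$.
\item For $E'\in\Irr(W)$ let $\cO(E')$ be its Springer class and put $M_{E'}(f)=\Hom_W(E',H^*(\cB_f))$. This space is zero unless $f\in\overline{\cO(E')}$. For $f\in\cO=\cO(E')$ it sits in degree $2d(\cO)$, where $d(\cO)=N-\frac12\dim\cO$, and it is an irreducible module for the component group $A(f)$. Different $E'$ give different modules. The trivial module always occurs, for a character denoted $E_\cO$ \cite{BM81}.
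\item Let $b(E')$ be the least $i$ such that $E'$ occurs in $H^{2i}(\cB_0)$. Then $b(E')\geqslant d(\cO(E'))$ and $b(E_\cO)=d(\cO)$.
\end{enumerate}
Here (S4) holds because the $E'$-part of $\sG|_\cN$ is an intersection cohomology complex starting in degree $2d(\cO(E'))$. An endomorphism of $\sG|_\cN$ is determined by its action on $H^*(\cB_0)$ \cite{BM81}. This is why $\phi$ matches the $W$-actions for the group and the Lie algebra in (S1). It also reduces the sign in (S2) to Poincar\'e duality on the flag variety.
\end{pa}

\begin{prop}\label{prop:slice}
Let $K$ be a Weil complex on $\g$ which is equivariant for the action $(g,t)\cdot y=t^2\Ad(g)y$ of $\bG^\flat\times\mathbb{G}_m$. If $h$ is a unipotently supported class function with $\widehat{h}=\chi_K$, then
\[
\langle h,\gamma_f\rangle=q^{-\dim\g-\dim\bV}\chi^\star_{\DD K}(f).
\]
\end{prop}

\begin{proof}
The orthogonal complement of $\g({\geqslant}2)$ is $\g({\geqslant}{-1})$. So $\Sigma=f+\g({\geqslant}{-1})$ has codimension $c=\dim\bV$, and
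\[
\langle h,\gamma_f\rangle=q^{-c}\sum_{x\in\g(\geqslant2)^F}h(x)\psi(-\kappa(f,x))=q^{-\dim\g}\sum_{y\in\Sigma^F}\widehat{h}(y)=q^{-\dim\g}\Tr(F,H_c^*(\Sigma,K)).
\]
The action $y\mapsto t^2\Ad\lambda(t)y$ contracts $\Sigma$ to $f$. The points $y\in\Sigma$ with $[\g,y]+\g({\geqslant}{-1})=\g$ form an open set which is stable under this action. It contains $f$ by \eqref{eq:good}, so it is all of $\Sigma$. Thus $\bG^\flat\times\Sigma\to\g$ is smooth, and equivariance gives $\DD(K|_\Sigma)=(\DD K)|_\Sigma[-2c](-c)$. Hence $H_c^*(\Sigma,K)$ is dual to $H^*(\Sigma,\DD K)[-2c](-c)$. By the contraction lemma \cite[Corollary 1]{Spr84} this is $(\DD K)_f[-2c](-c)$. Taking traces gives the result.
\end{proof}

\begin{cor}\label{cor:green}
We have $\omega_f(Q_w)=\Tr((wF)^{-1},H^*(\cB_f))$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:slice} with (S2), and use $DQ_w=\sgn(w)Q_w$.
\end{proof}

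\begin{pa}
Extend each $F$-stable $E'\in\Irr(W)$ to a rational representation of $W\rtimes\langle F\rangle$, and put $Q_{E'}=|W|^{-1}\sum_wE'(wF)Q_w$. Then $Q_w=\sum_{E'}E'(wF)Q_{E'}$ and
\begin{equation}\label{eq:QE}
Q_{E'}(f)=\Tr(F,M_{E'}(f)),\qquad\omega_f(Q_{E'})=\Tr(F^{-1},M_{E'}(f)).
\end{equation}
\end{pa}

\begin{assumption}
For the rest of this section $Z(\bG)$ is connected. Then $\bG$ and $\bG^\flat$ have the same rational unipotent classes and the same groups $A(f)$.
\end{assumption}

\begin{pa}\label{pa:blocks}
Let $\cO$ be an $F$-stable class and $f\in\cO^F$. Twisting $f$ by $a\in A(f)$ gives a point $f_a\in\cO^F$, defined up to $G$-conjugacy. For a class function $y$ on $\cO^F$ put $\av_\cO(y)=|A(f)|^{-1}\sum_ay(f_a)$. By (S3) and the orthogonality relations on the coset $A(f)F$ we have:
\begin{itemize}
\item[($*$)] as $E'$ runs over the $F$-stable characters with $\cO(E')=\cO$, the functions $f\mapsto\omega_f(Q_{E'})$ on $\cO^F$ are linearly independent, and only the one for $E'=E_\cO$ has non-zero average. The same is true of the functions $Q_{E'}|_{\cO^F}$.
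\end{itemize}
Let $\mathcal{C}^\perp$ be the space of unipotently supported class functions orthogonal to all Green functions. Consider the $F$-stable pairs $(\cO',\sE)$, with $\sE$ an irreducible equivariant local system on $\cO'$, which do not occur in the Springer correspondence. By \cite[24.3, 24.4]{CS}, the trace functions of the $\IC(\overline{\cO'},\sE)$ span $\mathcal{C}^\perp$, and so do those of the local systems $\sE$ extended by zero.
\end{pa}

\begin{lem}\label{lem:uniform}
If $h$ is orthogonal to all uniform functions, then $h$ and $f\mapsto\omega_f(h)$ both have average zero on every $F$-stable unipotent class $\cO$.
\end{lem}

\begin{proof}
Green functions are uniform, so the restrictions of $h$ and $Dh$ to $\cU^F$ lie in $\mathcal{C}^\perp$. None of the $\sE$ above is trivial, so $\av_\cO$ vanishes on $\mathcal{C}^\perp$. This is the first claim. For the second it suffices to show that $f\mapsto\langle\chi_M,\gamma_f\rangle$ has average zero when $M=\IC(\overline{\cO'},\sE)$ is as above.

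Let $K$ be the Fourier--Deligne transform of $M$, so that $\chi_K=\widehat{\chi}_M$. As $M$ is equivariant for $\bG^\flat\times\mathbb{G}_m$, so is $K$. Up to shift and twist, $\DD K$ is the transform of $\DD M$ for the inverse additive character \cite[1.3.2]{Lau87}. The complex $\DD M$ also lies outside the Springer correspondence, because $\sG|_\cN$ is self-dual up to shift. By (S2) the Fourier transform of a Green function restricts on $\cN$ to a multiple of that Green function. Hence, for every $n$, the restriction of $\chi_{\DD K,n}$ to $\cN$ lies in the space $\mathcal{C}^\perp$ for $F^n$, and so has average zero on $\cO$. This average is the trace of $F^n$ on the $A(f)$-invariants of $(\DD K)_f$. Evaluating at $n=-1$ gives $\av_\cO(\chi^\star_{\DD K})=0$. Now apply Proposition \ref{prop:slice}.
\end{proof}

\section{Wave Front Sets for Irreducible Characters}\label{sec:WF}

\begin{assumption}
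Until \ref{pa:disc} we assume that $Z(\bG)$ is connected.
\end{assumption}

\begin{pa}\label{pa:families}
A Lusztig series $\cE(G,s)$ determines a reflection subgroup $W_s\leqslant W$, normalised by an element $\sigma=w_1F$. Each $\sigma$-stable $E\in\Irr(W_s)$, with a chosen rational extension, gives an almost character
\[
R_E=|W_s|^{-1}\sum_{w\in W_s}E(w\sigma)R^{\bG}_{\bT_{ww_1}}(s).
\]
Taken over all series, these form an orthonormal basis of the uniform functions. We use the following from \cite[4.1, 4.14, 4.23, 4.26]{Lus84}.
\begin{enumerate}[label=(F\arabic*)]
\item The series is partitioned into sets $\cE(G,s,\C)$, indexed by the $\sigma$-stable families $\C$ of $\Irr(W_s)$. If $E\in\C$, all constituents of $R_E$ lie in $\cE(G,s,\C)$.
\item Each $\C$ contains a unique special character $E_\C$, and $b(E_\C)<b(E)$ for the other $E\in\C$. We have $\langle\rho,R_{E_\C}\rangle\neq0$ for all $\rho\in\cE(G,s,\C)$.
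\item If $E'\in\Irr(W)$ contains $E\in\Irr(W_s)$, then $b(E')\geqslant b(E)$. For $E=E_\C$ equality holds for exactly one $E'$, the truncated induction $jE_\C$, and this contains $E_\C$ once.
\end{enumerate}
Put $\cO_\C=\cO(jE_\C)$ and $\C^\dagger=\C\otimes\sgn$. Since $DR_E=\pm R_{E\otimes\sgn}$, the map $\rho\mapsto\rho^*$ sends $\cE(G,s,\C)$ onto $\cE(G,s,\C^\dagger)$. On unipotent elements we have
\begin{equation}\label{eq:m}
R_E=\sum_{E'}m(E,E')Q_{E'},\qquad m(E,E')=\Tr(\sigma,\Hom_{W_s}(E,E')).
\end{equation}
\end{pa}

\begin{prop}\label{prop:main}
We have $jE_\C=E_{\cO_\C}$, and every $\rho\in\cE(G,s,\C)$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $\omega_f(\rho)=0$ unless $\cO_f\preceq\cO_\C$;
\item $\omega_f(\rho)\neq0$ for some $f\in\cO_\C^F$;
\item $\rho(u)\neq0$ for some $u\in\cO_\C^F$.
\end{enumerate}
\end{prop}

\begin{proof}
Below, $E$ runs over the $\sigma$-stable members of $\C$. The regular character is uniform \cite[7.5]{DL76}, hence so is its dual. By (F1), the component $\Phi$ of this dual in the span of $\cE(G,s,\C)$ is a linear combination of the $R_E$. We have $D\Phi=\sum\rho^*(1)\rho^*$, summed over $\rho\in\cE(G,s,\C)$. As $\gamma_f$ is a character, $\omega_f(\Phi)\geqslant0$ and
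\begin{equation}\label{eq:pos}
\omega_f(\rho)\neq0\text{ for some }\rho\in\cE(G,s,\C)\iff\omega_f(\Phi)>0\iff\omega_f(R_E)\neq0\text{ for some }E.
\end{equation}

Let $\mathcal{Y}$ be the set of classes $\cO(E')$ such that $m(E,E')\neq0$ for some $E$. It contains $\cO_\C$, since $m(E_\C,jE_\C)$ is the trace of $\sigma$ on a line. Let $\cO\in\mathcal{Y}$ have maximal dimension. By \eqref{eq:QE}, \eqref{eq:m} and (S3),
\begin{equation}\label{eq:top}
\omega_f(R_E)=\sum_{\cO(E')=\cO}m(E,E')\,\omega_f(Q_{E'})\qquad(f\in\cO^F).
\end{equation}
By the linear independence in ($*$), this is non-zero for some $E$ and $f$. By \eqref{eq:pos}, the non-negative function $f\mapsto\omega_f(\Phi)$ then has positive average on $\cO$. So \eqref{eq:top} has non-zero average for some $E$, and ($*$) gives $m(E,E_\cO)\neq0$. For any $E$ with this property, (S4), (F2), (F3) and the maximality of $\cO$ give
\[
d(\cO)=b(E_\cO)\geqslant b(E)\geqslant b(E_\C)=b(jE_\C)\geqslant d(\cO_\C)\geqslant d(\cO).
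\]
Equality holds throughout, so $E=E_\C$ and $E_\cO=jE_\C$. Thus $\cO_\C$ is the only class of maximal dimension in $\mathcal{Y}$.

If $\omega_f(\rho)\neq0$, then \eqref{eq:pos}, \eqref{eq:m}, \eqref{eq:QE} and (S3) put $f$ in the closure of a member of $\mathcal{Y}$. This proves (i).

By Lemma \ref{lem:uniform}, the average of $f\mapsto\omega_f(\rho)$ on $\cO=\cO_\C$ is unchanged when $\rho$ is replaced by its uniform projection $\sum_E\langle\rho,R_E\rangle R_E$. We have just seen that $m(E,E_\cO)=0$ for $E\neq E_\C$. So by \eqref{eq:top} and ($*$) this average is
\[
\langle\rho,R_{E_\C}\rangle\cdot m(E_\C,E_\cO)\cdot\av_\cO\bigl(f\mapsto\omega_f(Q_{E_\cO})\bigr).
\]
All three factors are non-zero, which proves (ii). The same computation with evaluation at $f$ in place of $\omega_f$ proves (iii).
\end{proof}

\begin{pa}\label{pa:disc}
Now let $\bG$ be arbitrary and choose a regular embedding $\bG\subseteq\widetilde{\bG}$. Every $\rho\in\Irr(G)$ occurs in the restriction of some $\widetilde{\rho}\in\cE(\widetilde{G},\widetilde{s},\C)$. We then say that $\rho$ \emph{belongs to} $\C$; this is the description of families in \cite[\S14]{Tay16}.

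\emph{Statements (i)--(iii) hold for such a $\rho$.} Indeed, duality commutes with restriction, and $\gamma_f$ for $\widetilde{G}$ is induced from $\gamma_f$ for $G$. So $\widetilde{\rho}^{\,*}$ occurs in the former if and only if some constituent of its restriction occurs in the latter. These constituents are the $\widetilde{G}$-conjugates of $\rho^*$, and $\widetilde{G}$ permutes each set $\cO^F$. This gives (i) and (ii). Similarly (iii) for $\widetilde{\rho}$ gives (iii) for some conjugate of $\rho$, hence for $\rho$.
\end{pa}

\begin{thm}\label{thm:WF}
If $\rho\in\Irr(G)$ belongs to $\C$, then $\cO_{\C^\dagger}$ is the unique wave front set of $\rho$.
\end{thm}

\begin{proof}
Apply (i) and (ii) to $\rho^*$, which belongs to $\C^\dagger$.
\end{proof}

\section{Unipotent Supports for Character Sheaves}\label{sec:US}

\begin{assumption}
The statements about character sheaves do not involve $F$. So we take $F$ to be split, and we freely replace it by a power.
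\end{assumption}

\subsection*{Descent to Centralisers}
Let $s$, $f$ and $\bH$ be as in \ref{pa:cent}, with $F$ split on $\bH$, and put $H=\bH^F$.

\begin{lem}\label{lem:descent}
If $\rho\in\Irr(G)$ satisfies $\omega_f(\rho)=0$, then $\omega_f^{\bH}$ vanishes on the function $x\mapsto\rho(sx)$.
\end{lem}

\begin{proof}
The idempotent $e=|V|^{-1}\sum_{x\in V}\overline{\psi_f(x)}x$ acts as zero in $\rho^*$, hence so does $se$. Therefore
\[
\sum_{x\in V}(D\rho)(sx)\overline{\psi_f(x)}=0.
\]
As $s$ fixes $\psi_f$, the summand is a function of $sx$ which is invariant under conjugation by $V$. By the Schur--Zassenhaus theorem, the semisimple part of $sx$ is one of the $[V:V\cap H]$ conjugates of $s$ under $V$. The elements of $sV$ with semisimple part $s$ form $s(V\cap H)$. So the sum over $x\in V\cap H$ also vanishes. Finally, for unipotent $x\in H$, the value $(D\rho)(sx)$ is, up to a fixed sign, the value at $x$ of the dual in $H$ of $\rho(s\,\cdot)$ \cite[8.16]{DM91}.
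\end{proof}

\begin{lem}\label{lem:euler}
Let $M$ be an $\bH$-equivariant Weil complex on the unipotent variety of $\bH$. Then $n\mapsto\omega_f^{\bH}(\chi_{M,n})$, computed over $\mathbb{F}_{q^n}$, is an exponential sum. Its value at $0$ is the rank of $M$ at $f$.
\end{lem}

\begin{proof}
For a set $I$ of simple reflections of $\bH$, let $\mathcal{P}_I$ be the variety of parabolic subgroups $\bP$ of type $I$. Let $\bU_\bP$ be the unipotent radical of $\bP$. By the definition of duality,
\[
(Dh)(x)=\sum_I(-1)^{|I|}\sum_{\bP\in\mathcal{P}_I^F,\ x\in\bP}|\bU_\bP^F|^{-1}\sum_{y\in\bU_\bP^F}h(xy).
\]
Let $Z_I$ be the variety of triples $(x,\bP,y)$ with $\bP\in\mathcal{P}_I$, $x\in\bV\cap\bP$ and $y\in\bU_\bP$. Put $\mu(x,\bP,y)=xy$, a unipotent element. Let $\mathscr{A}$ be the Artin--Schreier sheaf on $Z_I$ with trace function $\overline{\psi_f(x)}$. The trace formula shows that our sequence is an exponential sum, with value at $0$ equal to
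\[
\delta(M)=\sum_I(-1)^{|I|}\chi_c(Z_I,\mu^*M\otimes\mathscr{A}).
\]
Here $\chi_c$ is the Euler characteristic with compact supports. The number $\delta(M)$ makes sense without a Weil structure, and it is additive in $M$.

We claim that $\delta(M)$ depends only on the ranks of $M$ on the unipotent classes. By additivity it suffices to take an equivariant local system $\sE$ on one class $\cO$ and to show that
\begin{equation}\label{eq:tame}
\chi_c(Z,\mu^*\sE\otimes\mathscr{A})=\operatorname{rank}(\sE)\,\chi_c(Z,\mathscr{A}),\qquad Z=\mu^{-1}(\cO).
\end{equation}
Now $\sE$ comes from a representation of the component group $A$ of a centraliser. As $p$ is good, $|A|$ is prime to $p$ \cite[Proposition 12]{MS03}. Let $\widetilde{Z}\to Z$ be the $A\times\mathbb{F}_q$-torsor which trivialises $\mu^*\sE$ and $\mathscr{A}$. If $a\neq1$, then the $p'$-part of $(a,t)$ has no fixed point on $\widetilde{Z}$. So $(a,t)$ has trace zero on $H_c^*(\widetilde{Z},\Ql)$ by \cite[Theorem 3.2]{DL76}. Computing the two multiplicities in \eqref{eq:tame} from this character proves the claim.

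Thus $\delta(M)-\operatorname{rank}(M_f)$ is a linear form in the ranks of $M$. Applying \eqref{eq:QE} to $\bH$ for all $n$ and evaluating at $n=0$ shows that it vanishes on each summand of the Springer sheaf of $\bH$. The summand for $E_\cO$ has rank $1$ on $\cO$ and is zero outside $\overline{\cO}$. So the rank functions of these summands span all functions on the set of unipotent classes, and the linear form is zero.
\end{proof}

\subsection*{The Principal Series}
For $\theta\in\Irr(\bT^F)$ with stabiliser $W_\theta\leqslant W$, let $\rho_E$ be the constituent of $R_\bT^\bG(\theta)$ labelled by $E\in\Irr(W_\theta)$. The next lemma is well known. We include a proof for convenience.

\begin{lem}\label{lem:principal}
If $Z(\bG)$ is connected and $E$ lies in the family $\C$ of $W_\theta$, then $\rho_E\in\cE(G,\theta,\C)$.
\end{lem}

\begin{proof}
Say $\rho_E\in\cE(G,\theta,\C')$, and let $a$ be Lusztig's $a$-function. The $p$-part of $\rho_E(1)$ is $q^{a(\C')}$ by \cite[4.26]{Lus84}, and it is $q^{a(\C)}$ by the formula for generic degrees. So $a(\C')=a(\C)$.

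We argue by induction on $|W_\theta|$, the case $W_\theta=1$ being clear. We have $\rho_E^*=\rho_{E\otimes\sgn}$, so we may replace $E$ by $E\otimes\sgn$. We may therefore assume that $E$ occurs in $\Ind_{W_1}^{W_\theta}E_1$, where $W_1$ is a proper parabolic subgroup and $a(E_1)=a(E)$ \cite[\S6.5]{GP00}. Choose a split Levi subgroup $\bL\geqslant\bT$ whose Weyl group meets $W_\theta$ in $W_1$. Then $\rho_E$ occurs in $R_\bL^\bG(\rho_{E_1})$ \cite{HL83}.

By induction, $\rho_{E_1}\in\cE(\bL^F,\theta,\C_1)$, where $\C_1$ is the family of $E_1$. The sum $\sum\tau(1)\tau$ over this set is a combination of the almost characters $R_{E_2}$ with $E_2\in\C_1$. Its Harish-Chandra induction is a character containing $\rho_E$. By (F1), some $E_3\in\C'$ therefore occurs in some $\Ind E_2$. As $a(E_3)=a(E_2)$, the inductive definition of families \cite[4.2]{Lus84} puts $E_3$ and $E$ in the same family.
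\end{proof}

\begin{pa}\label{pa:CS}
Let $\sL$ be a tame rank one local system on $\bT$. Let $W_\sL$ be its stabiliser in $W$, and let $W_\sL^\circ$ be generated by the reflections whose coroots pull $\sL$ back to the trivial local system. The families $\widehat{\bG}_{\sL,\C}$ of character sheaves in the series of $\sL$ are indexed by the families $\C$ of $W_\sL^\circ$, up to the action of $W_\sL$. As before, put $\cO_\C=\cO(jE_\C)$. For $E\in\Irr(W_\sL)$ let $(A:R_E^\sL)$ be the multiplicity of $A$ in Lusztig's virtual sheaf $R_E^\sL$. We use three results of \cite{CS}.
\begin{enumerate}[label=(C\arabic*)]
\item For every character sheaf $A$ we have $\mathscr{H}^iA=0$ unless $i\equiv\dim\supp A\pmod2$ \cite[24.11]{CS}. (This also follows from \cite[24.8]{CS} and \cite[1.4]{Lus15}.)
\item There is an $E\in\Irr(W_\sL)$, containing $E_\C$ on restriction to $W_\sL^\circ$, such that the rational number $c_A=(-1)^{\operatorname{codim}\supp A}(A:R_E^\sL)$ is positive for $A\in\widehat{\bG}_{\sL,\C}$ and zero for all other $A$. Indeed, the $c_A$ form the column of the Fourier matrix indexed by $(1,1)$ \cite[17.8, 23.1]{CS}.
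\item Replace $F$ by a suitable power. Let $\theta_n$ be the character of $\bT^{F^n}$ given by $\sL$, and let $\rho_{E,n}$ be the principal series character of $\bG^{F^n}$ labelled by $\theta_n$ and $E$. Then the $A$ have Weil structures for which
\[
\rho_{E,n}=(-1)^{\dim\bG}\sum_A(A:R_E^\sL)\chi_{A,n}\qquad\text{for all }n\geqslant1;
\]
see \cite[\S14]{CS}, in particular 14.14. There each $\chi_A$ carries a scalar $\xi_A$, the normalised eigenvalue of $F$ on the multiplicity spaces of $A$. For $F^n$ this scalar is $\xi_A^n$, and we have absorbed it into the Weil structure.
\end{enumerate}
\end{pa}

\begin{thm}\label{thm:US}
The class $\cO_\C$ is the unique unipotent support of the character sheaves in $\widehat{\bG}_{\sL,\C}$.
\end{thm}

\begin{proof}
Take $E$ as in (C2), and an integer $k>0$ such that all the $kc_A$ are integers. Consider the equivariant Weil sheaf
\[
M=\bigoplus_{A\in\widehat{\bG}_{\sL,\C}}\ \bigoplus_i(\mathscr{H}^iA)^{\oplus kc_A},
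\]
placed in degree $0$. It has a non-zero stalk exactly where some member of the family does. By (C1)--(C3) we have $\chi_{M,n}=k\rho_{E,n}$ for all $n$.

Extend $\theta_n$ to the maximal torus of a regular embedding. The extension has stabiliser $W_\sL^\circ$. Its principal series representation restricts to that of $\theta_n$, and its endomorphism algebra is the subalgebra attached to $W_\sL^\circ\leqslant W_\sL$. Since $E$ contains $E_\C$, the character $\rho_{E,n}$ occurs in the restriction of the constituent labelled by $E_\C$. By Lemma \ref{lem:principal}, $\rho_{E,n}$ belongs to $\C$ in the sense of \ref{pa:disc}. Statement (iii) now shows that $M_u\neq0$ for some $u\in\cO_\C$. This is (US2).

For (US1), let $su$ be a Jordan decomposition with $\cO_u\not\preceq\cO_\C$, and put $f=\phi(u)$. After replacing $F$ by a power we are in the situation of Lemmas \ref{lem:descent} and \ref{lem:euler}. By (i) we have $\omega_f(\rho_{E,n})=0$ for all $n$. By Lemma \ref{lem:descent}, $\omega_f^{\bH}$ kills all the trace functions of the pull-back of $M$ along $x\mapsto sx$. By Lemma \ref{lem:euler}, $M_{su}$ has rank $0$. As $M$ is a sheaf, $M_{su}=0$.
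\end{proof}

\section{Closing Remarks}\label{sec:closing}

\begin{pa}
The proof of the Theorem is complete. We have not reproved its refinement to the closure order, which is due to Achar and Aubert \cite{AA07}. We finish by showing that Proposition \ref{prop:slice} also yields the formula of \cite[\S11]{Tay16}, given Letellier's work. We state it in terms of generalised Green functions, following Digne, Lehrer and Michel \cite{DLM03}.
\end{pa}

\begin{assumption}
Now $F$ is arbitrary and $p$ is acceptable for $\bG$ in the sense of \cite[\S6]{Tay16}. We may then take $\bG^\flat=\bG$ in \ref{pa:lin} and in Proposition \ref{prop:slice}.
\end{assumption}

\begin{pa}
Let $\sI$ be an $F$-stable block with cuspidal datum $(\bL,\cO_0,\sE_0)$, and let $W_\sI=N_\bG(\bL)/\bL$. Put
\[
r=\dim Z^\circ(\bL),\qquad c=\dim\bL-\dim\cO_0-r,\qquad z_w=|Z^\circ(\bL_w)^F|\quad(w\in W_\sI).
\]
Let $K_w$ be the induced intersection cohomology complex on $\g$, unshifted, with its $w$-twisted Weil structure. Its support has dimension $\dim\bG-c$. Let $Q_w^\sI=\chi_{K_w}|_{\cN^F}$. In the notation of \cite[\S24]{CS},
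\[
Q_w^\sI=\sum_{\iota\in\sI^F}E_\iota(wF)q^{b_\iota/2}X_\iota,\qquad X_\iota=\sum_{\iota'}P_{\iota',\iota}Y_{\iota'},\qquad b_\iota=\dim\bG-\dim\cO_\iota-c-r.
\]
Let $Q_w^{\sI\star}$ be obtained by replacing $q$ by $q^{-1}$ in $q^{b_\iota/2}$ and in the polynomials $P_{\iota',\iota}$. Then $\chi^\star_{\DD K_w}=q^{\dim\bG-c}Q_w^{\sI\star}$ on $\cN^F$. By the orthogonality relations \cite[24.3]{CS}, the component in the block $\sI$ of a unipotently supported class function $h$ is
\begin{equation}\label{eq:proj}
q^c|W_\sI|^{-1}\sum_wz_w\langle h,Q_w^\sI\rangle Q_w^\sI.
\end{equation}
By \cite[6.2.8--6.2.15]{Let05} there are a fourth root of unity $\zeta_\sI$ and a linear character $\varepsilon$ of $W_\sI$, the latter independent of $F$, such that
\begin{equation}\label{eq:let}
\widehat{Q}{}_w^\sI(-y)=\zeta_\sI\,\varepsilon(w)\,q^{(\dim\bG-r)/2}\chi_{K_w}(y).
\end{equation}
\end{pa}

\begin{thm}[Lusztig, Taylor]
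We have
\[
\Gamma_f=\sum_\sI\zeta_\sI^{-1}q^{(\dim\bG-r-\dim\cO_f)/2}\frac{1}{|W_\sI|}\sum_{w\in W_\sI}\sgn(w)\,z_w\,\overline{Q_w^{\sI\star}(-f)}\,Q_w^\sI.
\]
\end{thm}

\begin{proof}
Since $\dim\bV+\frac12\dim\g(1)=\frac12\dim\cO_f$, Proposition \ref{prop:slice} and \eqref{eq:let} give
\[
\langle Q_w^\sI,\Gamma_f\rangle=\zeta_\sI\,\varepsilon(w)\,q^{(\dim\bG-r-\dim\cO_f)/2-c}\,Q_w^{\sI\star}(-f).
\]
Substituting in \eqref{eq:proj} gives the formula with $\varepsilon$ in place of $\sgn$.

To see that $\varepsilon=\sgn$ we may take $F$ split. The class $\cO=\bG\cdot\cO_0$ lies in the closure of every class of the block. It carries a single pair $\iota$ of the block, and $E_\iota=\sgn$ \cite[9.5]{Lus84b}. So $X_\iota=Y_\iota$, and $Q_w^\sI=p_w(q)Y_\iota$ on $\cO^F$ for some polynomials $p_w$. Here $p_1$ is non-zero with non-negative coefficients. Pairing $Q_w^\sI$ with $X_\iota$ shows that $\sgn(w)z_w(q)p_w(q)$ is independent of $w$. This holds for all powers of $q$, so it is an identity of polynomials. As $W_\sI$ acts on the character group of $Z^\circ(\bL)$ as a reflection group, $z_w(q^{-1})=(-q)^{-r}\sgn(w)z_w(q)$. Hence $z_w(q)p_w(q^{-1})$ is a non-zero constant independent of $w$.

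Choose $f\in\cO^F$ with $Y_\iota(-f)\neq0$. The $\sI$-component of $\Gamma_f$ is then a non-zero multiple of $\sum_w\varepsilon(w)Q_w^\sI$. But $\Gamma_f$ is supported on $\overline{\cO}$, so this component is a multiple of $X_\iota$, that is, of $\sum_w\sgn(w)Q_w^\sI$. Thus $\varepsilon=\sgn$.
\end{proof}

\begin{pa}
Expanding $Q_w^{\sI\star}$ over an index $\iota$ and $Q_w^\sI$ over an index $\iota_1$ produces the exponent $(\dim\bG-r+\dim\cO_\iota-\dim\cO_{\iota_1}-\dim\cO_f)/2$. With $f=\phi(u)^\dagger$ one recovers the formula as it is written in \cite[\S11]{Tay16}.
\end{pa}

\end{document}
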